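# Entropy and heat kernel bounds on Ricci shrinkers from one Bakry–Émery computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that on a complete Ricci shrinker, with no curvature assumption, Perelman's $\mu(g,\tau)$ decreases for $\tau\le1$ and increases for $\tau\ge1$. This gives a sharp logarithmic Sobolev inequality at all scales and a Sobolev inequality. We give a short proof on the fixed manifold, using no Ricci flow and no heat kernel estimate. We then give a short proof of their heat kernel theorem, in a stronger form.

## 1. Introduction

A *Ricci shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
$$\operatorname{Ric}+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .$$
Put $e^{\mu}=(4\pi)^{-n/2}\int e^{-f}$, and let $p$ be a minimum point of $f$ (see Lemma 1). Integrals are over $M$ with respect to $dV$ unless stated otherwise. Define
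$$Q(u)=\int (4|\nabla u|^2+Ru^2),\qquad S(u)=-\int u^2\log u^2,$$
$$\mathcal W(u,\tau)=\tau Q(u)+S(u)-n-\tfrac n2\log(4\pi\tau),\qquad \mu(g,\tau)=\inf_{u\in\mathcal A}\mathcal W(u,\tau).$$
As in [LW], $\mathcal A$ consists of the $u\in W^{1,2}(M)$ with $\int u^2=1$ and $\int d(p,\cdot)^2u^2<\infty$.

Our main purpose is to prove the following theorem, which is Theorem 1.1 of [LW] with an explicit constant in (c).

**Theorem A.** *On every Ricci shrinker the following hold.*

*(a) The function $\mu(g,\cdot)$ is continuous on $(0,\infty)$, nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$. Moreover $\inf_{\tau>0}\mu(g,\tau)=\mu(g,1)=\mu$.*

*(b) For every compactly supported Lipschitz function $u$ and every $\tau>0$,*
$$\int u^2\log u^2-\Big(\int u^2\Big)\log\int u^2+\Big(\mu+n+\frac n2\log(4\pi\tau)\Big)\int u^2\le\tau Q(u).$$

*(c) If $n\ge3$, then for the same functions $u$,*
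$$\|u\|_{2n/(n-2)}^2\le\frac{15}{n}\,e^{-2\mu/n}\,Q(u).$$

The same framework gives the heat kernel theorem of [LW]. Let $\Phi_\theta$ be the flow of $\nabla f$, let $\psi^t=\Phi_{-\log(1-t)}$, and let $g(t)=(1-t)(\psi^t)^*g$, $t<1$, be the associated Ricci flow. Let $H(x,t,y,s)$ be the minimal heat kernel of $\partial_t-\Delta_{g(t)}$, that is, the limit of the Dirichlet kernels.

**Theorem B.** *For all $x,y\in M$ and $s<t<1$,*
$$H(x,t,y,s)\le e^{-\mu}\,(4\pi(t-s))^{-n/2}.\tag{i}$$
*Given $\delta,D>0$, there is $C=C(n,\delta,D)$ with the following properties for $s<t\le1-\delta$. If $d_t(p,y)+\sqrt{t-s}\le D$ and $0<\epsilon<4$, then*
$$H(x,t,y,s)\ge\frac{e^{-C/\epsilon}}{(4\pi(t-s))^{n/2}}\exp\Big(-\frac{d_t^2(x,y)}{(4-\epsilon)(t-s)}\Big).\tag{ii}$$
*If $d_t(p,x)+\sqrt{t-s}\le D$ and $\epsilon>0$, then*
$$\int\exp\Big(\frac{d_s^2(x,y)}{4(1+\epsilon)(t-s)}\Big)H(x,t,y,s)\,dV_s(y)\le e^{C/\epsilon}.\tag{iii}$$

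This implies Theorem 1.5 of [LW], as we check in Section 5.3. Unlike the corresponding bounds there, (ii) and (iii) do not depend on $\mu$. We do not revisit the geometric applications in Theorems 1.2–1.4 of [LW].

### Previous work

Carrillo and Ni [CN] deduced $\mu(g,1)=\mu$ from the Bakry–Émery theorem [BE]. Li, Li and Wang [LLW] treated all scales on compact shrinkers using Perelman's monotonicity formula [P].

The general case occupies Sections 2–5 of [LW]. That proof has five stages:

1. It builds a maximum principle and a heat kernel theory on the spacetime $(M,g(t))$.
2. It justifies Perelman's formula through decay estimates and a spacetime bound on $\nabla^2f$.
3. It runs the Bakry–Émery argument to treat $\tau=1$.
4. It connects $\tau<1$ to $\tau=1$ by a further limiting argument.
5. It obtains the Sobolev inequality by ultracontractivity and interpolation, and deduces continuity from that inequality.

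Huang and Peng [HP] recently proved Perelman's monotonicity on all complete Ricci flows with an initial scalar curvature lower bound. They use Dirichlet exhaustions, evolving vector fields and a variational formula for Fisher information. Their theorem can replace the monotonicity in stage 2, but does not itself compare other scales with $\tau=1$.

Wu [Wu] studied equivalences between (b), (c) and related inequalities. Further heat kernel bounds appear in [LW2] and in Wang–Wang [WW], both of which use Theorem A as an input. The paper [WW] also identifies $H$ with the drift heat kernel and studies pointed entropies in that setting.

### What is new

We show that stage 3 alone gives all of (a) and (b), provided one keeps the trace of the Hessian term that is normally discarded. The monotone quantity is still Perelman's entropy, in self-similar coordinates. In these coordinates the operator is fixed and self-adjoint, and we can use solutions lying between two positive constants. Each integral identity then supplies the integrability needed for the next, so no a priori estimate is required. Continuity follows from concavity, and (c) follows by truncation.

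In Theorem B, one Gaussian barrier computation gives both (ii) and (iii). It replaces the reduced distance, gradient estimate, heat kernel logarithmic Sobolev inequality, transport inequality, noncollapsing and distance distortion used in [LW].

The tools are classical. Keeping the Hessian term gives the dimensional improvements of the Gaussian logarithmic Sobolev inequality; see [BL, DT]. The truncation argument is from [BCLS], and the growth estimate in Lemma 1 is due to Cao and Zhou [CZ]. Section 5 uses the methods of Davies [D] and Cheeger–Yau [CY], with a comparison estimate in the style of Wei–Wylie [WeW].

Beyond textbook geometry and analysis, we quote two facts.

**(F1)** On a Ricci shrinker, $R\ge0$ (Chen [C]).

**(F2)** The heat semigroup exists on any weighted manifold [G]. Precisely, the Friedrichs extension of the weighted Laplacian $L$ generates a self-adjoint semigroup $P_t$ with a smooth symmetric nonnegative kernel, and $P_t1\le1$. For $\varphi\in C_c^\infty$, the function $P_t\varphi$ is smooth on $M\times[0,\infty)$, and $\partial_tP_t\varphi=LP_t\varphi=P_tL\varphi$. For bounded continuous $\varphi\ge0$, it is the minimal nonnegative solution with initial value $\varphi$, and is continuous up to $t=0$.

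## 2. Preliminaries

Put
$$L=\Delta-\langle\nabla f,\nabla\cdot\rangle,\qquad \rho_\infty=(4\pi)^{-n/2}e^{-f-\mu},\qquad d\gamma=\rho_\infty\,dV .$$
The operator $L$ is symmetric with respect to $\gamma$. The shrinker equations and (F1) give
$$\Delta f=\tfrac n2-R,\qquad Lf=\tfrac n2-f,\qquad |\nabla f|^2\le f,\qquad 0\le R\le f.\tag{1}$$

**Lemma 1.** *For each $x\in M$, the function $2\sqrt f-d(x,\cdot)$ is bounded; in particular $f$ is proper. Also $\int(1+f)e^{-f}<\infty$.*

*Proof.* By (1), $2\sqrt f$ is 1-Lipschitz. Take a minimizing unit speed geodesic from $x$ to $y$ of length $\ell\ge2$, and let $\phi(s)=\min\{s,1,\ell-s\}$. Along the geodesic, $\operatorname{Ric}=\frac12-f''$ in the tangent direction. The second variation formula gives
$$2(n-1)\ge\int_0^\ell\big(\tfrac12\phi^2+2\phi\phi'f'\big)\,ds\ge\frac\ell2-\frac43-\sqrt{f(x)}-\sqrt{f(y)} .$$
This proves the first claim.

For a regular value $r$ of $f$, the divergence theorem gives
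$$\int_{\{f\le r\}}(f-\tfrac n2)e^{-f}=-\int_{\{f\le r\}}\operatorname{div}(e^{-f}\nabla f)\le0 .$$
Outside the compact set $\{f\le n\}$ we have $f-\frac n2\ge f/2$. Letting $r\to\infty$ proves the second claim. ∎

Thus $\gamma$ is a probability measure and $f\in L^1(\gamma)$. Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. The cutoffs $\chi_k=\eta(f/k)$ have compact support and increase to $1$. By (1), $|\nabla\chi_k|^2\le C/k$, and
$$L\chi_k=k^{-1}(\tfrac n2-f)\,\eta'(f/k)+k^{-2}|\nabla f|^2\,\eta''(f/k)$$
is uniformly bounded and tends to $0$ pointwise. Testing against $\chi_k$ shows that, for a smooth vector field $X$,
$$\int\operatorname{div}X=0\quad\text{whenever } |X|,\ \operatorname{div}X\in L^1(dV).\tag{2}$$

**Lemma 2.** *Let $v$ be smooth and bounded below on $M\times[0,T]$, and put $G=(L-\partial_t)v$. Suppose that $v(\cdot,0)\in L^1(\gamma)$, and that $v$ and the negative part of $G$ are integrable for $d\gamma\,dt$. Then for every $t\le T$,*
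$$\int v(\cdot,t)\,d\gamma+\int_0^t\!\!\int G\,d\gamma\,dt'=\int v(\cdot,0)\,d\gamma,$$
*and both terms on the left are finite.*

*Proof.* Integration by parts gives
$$\int\chi_kv(\cdot,t)\,d\gamma+\int_0^t\!\!\int\chi_kG\,d\gamma\,dt'=\int\chi_kv(\cdot,0)\,d\gamma+\int_0^t\!\!\int v\,L\chi_k\,d\gamma\,dt' .$$
On the right, use dominated convergence. On the left, use monotone convergence for the positive parts and dominated convergence for the negative parts. ∎

**Lemma 3.** *The infimum defining $\mu(g,\tau)$ may be taken over $\mathcal A\cap C_c^\infty$.*

*Proof.* Let $u\in\mathcal A$. By Lemma 1, $\int fu^2<\infty$. Cutting off, mollifying and normalizing gives $u_j\in\mathcal A\cap C_c^\infty$ such that $u_j\to u$ almost everywhere and
$$\int|\nabla(u_j-u)|^2+(1+f)(u_j-u)^2\to0 .$$
Then $Q(u_j)\to Q(u)$ by (1). The inequality $z\log z+fz+e^{-f}\ge0$ for $z\ge0$ shows that $S(u)\in[-\infty,\infty)$ is well defined. Taking $z=u_j^2$ and applying Fatou's lemma gives $\limsup S(u_j)\le S(u)$. ∎

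## 3. Proof of Theorem A(a) and (b)

Fix $u\in\mathcal A\cap C_c^\infty$ and $\varepsilon\in(0,1]$. Put
$$h=\varepsilon+(1-\varepsilon)P_t(u^2/\rho_\infty),\qquad w=\log h,\qquad \rho=h\rho_\infty .\tag{3}$$
Then $\partial_th=Lh$ and $\varepsilon\le h\le C$. At $t=0$, the function $h$ is constant outside a compact set. Write $[\phi]=\int\phi\rho=\int\phi h\,d\gamma$, and define three functions of time:
$$E=[w],\qquad I=[\,|\nabla w|^2\,],\qquad m=[\,f-\tfrac n2\,].$$

**Step 1: evolution of $E$, $I$ and $m$.** We have $(\partial_t-L)w=|\nabla w|^2$. Bochner's formula reads
$$L|\nabla w|^2=2|\nabla^2w|^2+2\langle\nabla w,\nabla Lw\rangle+|\nabla w|^2 .$$
The product rule therefore gives
$$\begin{aligned}
(L-\partial_t)\,h&=0,\\
(L-\partial_t)(hw)&=h|\nabla w|^2,\\
(L-\partial_t)(h|\nabla w|^2)&=h\big(|\nabla w|^2+2|\nabla^2w|^2\big),\\
(L-\partial_t)(hf)&=h\big(2\langle\nabla w,\nabla f\rangle+\tfrac n2-f\big).
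\end{aligned}$$

Apply Lemma 2 to these lines in order. It applies to the first two because $h$ and $hw$ are bounded. The second line then shows that $h|\nabla w|^2$ is integrable on $M\times[0,T]$, which is the hypothesis needed for the third. In the fourth line, both $hf$ and the right side are bounded in absolute value by the integrable function $h(|\nabla w|^2+2f+n)$.

We conclude that $\int\rho=1$ for all $t$, and that $E,I,m$ are finite and locally absolutely continuous on $[0,\infty)$. For almost every $t$, the quantity $[\,|\nabla^2w|^2]$ is finite and
$$E'=-I,\qquad I'=-I-2[\,|\nabla^2w|^2\,],\qquad m'=m-2[\langle\nabla w,\nabla f\rangle].$$

Since $\nabla\rho=\rho(\nabla w-\nabla f)$, applying (2) to $\rho\nabla f$ and $\rho\nabla w$ gives
$$[\langle\nabla w,\nabla f\rangle]=m,\qquad[\Delta w]=m-I.\tag{4}$$
The first identity holds for all $t$, and the second for almost all $t$. Set $a=I-m$. By Cauchy–Schwarz, $[\,|\nabla^2w|^2]\ge\frac1n[\Delta w]^2=\frac1na^2$. Hence
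$$m'=-m,\qquad I'\le-I,\qquad(m-E)'=a,\qquad a'\le-a-\tfrac2na^2.\tag{5}$$

**Step 2: $\mathcal W$ in these variables.** By (4),
$$Q(\sqrt\rho)=[\,|\nabla w-\nabla f|^2+R\,]=I-2m+[f]=a+\tfrac n2 .$$
In particular $\sqrt\rho\in\mathcal A$ at every time. Also $S(\sqrt\rho)=m-E+\mu+\frac n2+\frac n2\log4\pi$. Therefore
$$\mathcal W(\sqrt\rho,\tau)=\mu+\tau a+(m-E)+\tfrac n2(\tau-1-\log\tau).\tag{6}$$
When $\varepsilon=1$ we have $w=0$, so $E=I=m=0$ by (4). Thus
$$\mu(g,1)\le\mathcal W(\sqrt{\rho_\infty},1)=\mu.\tag{7}$$

**Step 3: monotonicity.** Given $\tau_0>0$, put $\tau(t)=1+(\tau_0-1)e^{-t}$, so that $\tau'=1-\tau$. Let $W(t)=\mathcal W(\sqrt{\rho(\cdot,t)},\tau(t))$. By (5) and (6), for almost every $t$,
$$W'\le(1-\tau)a-\tau\Big(a+\frac2na^2\Big)+a-\frac{n(1-\tau)^2}{2\tau}
=-\frac{2}{n\tau}\Big(\tau a-\frac n2(1-\tau)\Big)^2\le0 .$$

As $t\to\infty$, (5) gives $I\to0$ and $m\to0$. By the spectral theorem, $P_t(u^2/\rho_\infty)$ converges in $L^2(\gamma)$ to an element of $\ker L$. Such an element has zero gradient and so is constant. Since $\int h\,d\gamma=1$, it follows that $h\to1$ in $L^2(\gamma)$. Thus $0\le E\le\int h(h-1)\,d\gamma\to0$, and (6) shows that $W(t)\to\mu$. Consequently
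$$W(0)\ge\max\{\mu,\ \mu(g,\tau(t))\}\qquad\text{for all }t\ge0.\tag{8}$$

**Step 4: conclusion.** The initial density is $\rho_0=\varepsilon\rho_\infty+(1-\varepsilon)u^2$. The inequality $|\nabla\sqrt{b^2+c^2}|^2\le|\nabla b|^2+|\nabla c|^2$ gives
$$Q(\sqrt{\rho_0})\le\varepsilon\tfrac n2+(1-\varepsilon)Q(u).$$
As $\varepsilon\to0$, we have $S(\sqrt{\rho_0})\to S(u)$ by dominated convergence, with majorant $C(1+f)e^{-f}$. So $\limsup_{\varepsilon\to0}W(0)\le\mathcal W(u,\tau_0)$. Now (8) and Lemma 3 give
$$\mu(g,\tau_0)\ge\max\big\{\mu,\ \mu\big(g,1+(\tau_0-1)e^{-t}\big)\big\}\qquad\text{for all }\tau_0>0,\ t\ge0 .$$
Together with (7), this proves both monotonicity statements and $\inf_\tau\mu(g,\tau)=\mu(g,1)=\mu$.

The function $\mu(g,\tau)+\frac n2\log\tau$ is an infimum of affine functions of $\tau$, and we have just shown that it is finite on $(0,\infty)$. It is therefore concave and continuous. This proves (a).

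Part (b) is the inequality $\mathcal W(u/\|u\|_2,\tau)\ge\mu$. ∎

## 4. Proof of Theorem A(c)

Let $v$ be Lipschitz with compact support and $\int v^2=1$, and let $V=|\{v\ne0\}|$. Jensen's inequality gives $S(v)\le\log V$. Apply (b) with $4\pi e\tau=(e^{-\mu}V)^{2/n}$ to get $\tau Q(v)\ge n/2$. By homogeneity, every compactly supported Lipschitz $v$ satisfies
$$\int v^2\le A\,|\{v\ne0\}|^{2/n}\,Q(v),\qquad A=\frac{e^{-2\mu/n}}{2\pi en}.\tag{9}$$

Let $q=2n/(n-2)$, so that $q\le6$. Replacing $u$ by $|u|$, we may assume $u\ge0$. For $k\in\mathbb Z$, put
$$v_k=\min\{(u-2^k)_+,2^k\},\qquad b_k=2^{qk}\,|\{u>2^k\}|,\qquad B=\sum_kb_k<\infty .$$
We have $\sum v_k=u$ and $\sum|\nabla v_k|^2=|\nabla u|^2$ almost everywhere. Since $R\ge0$, it follows that $\sum Q(v_k)\le Q(u)$.

On $\{u>2^{k+1}\}$ we have $v_k=2^k$. Since $q-2=2q/n$, inequality (9) gives
$$b_{k+1}\le2^qA\,b_k^{2/n}Q(v_k)\le2^qA\,B^{2/n}Q(v_k).$$
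Summing over $k$ yields $B^{2/q}\le2^qA\,Q(u)$. Finally $\int u^q\le2^qB$, so
$$\|u\|_q^2\le2^{q+2}A\,Q(u)\le\frac{256}{2\pi en}\,e^{-2\mu/n}Q(u)\le\frac{15}n\,e^{-2\mu/n}Q(u).$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

In this section $t$ is the Ricci flow time, and $\theta$ denotes the semigroup time. The flow $\Phi_\theta$ is complete because $|\nabla f|$ grows at most linearly. Write
$$P_\theta\varphi(X)=\int k_\theta(X,Y)\varphi(Y)\,dV(Y),$$
so that $k_\theta(X,Y)/\rho_\infty(Y)$ is symmetric.

Fix $s<1$, and put $T=\log\frac{1-s}{1-t}$. By the chain rule, $(x,t)\mapsto U(\psi^tx,T)$ solves the heat equation of $g(t)$ exactly when $\partial_\theta U=LU$. Hence minimal nonnegative solutions correspond to each other. Since $dV_s=(1-s)^{n/2}(\psi^s)^*dV$, we obtain the correspondence also recorded in [WW]:
$$H(x,t,y,s)=(1-s)^{-n/2}k_T(\psi^tx,\psi^sy),\qquad 1-e^{-T}=\frac{t-s}{1-s},\qquad e^T-1=\frac{t-s}{1-t}.\tag{10}$$

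### 5.1. The upper bound

Let $\rho$ be as in (3). It satisfies $\partial_\theta\rho=\operatorname{div}(\nabla\rho+\rho\nabla f)$. It is comparable to $e^{-f}$, it has $I<\infty$, and $|\partial_\theta\rho|\le C\rho$ by (F2). For $q\ge1$, these bounds justify differentiating $\int\rho^q$ in $\theta$ and $q$, and applying (2) to $\rho^q\nabla w$ and $\rho^q\nabla f$. Writing $z=1-1/q$ and using $R\ge0$, we get
$$\begin{aligned}
\int\rho^{q-1}\partial_\theta\rho&=-z(1-z)\int4|\nabla\rho^{q/2}|^2+z\int(\tfrac n2-R)\rho^q\\
&\le-z(1-z)\,Q(\rho^{q/2})+\tfrac n2z\int\rho^q .
\end{aligned}$$

Now let $z=(e^\theta-1)/(e^T-1)$ for $0\le\theta<T$, so that $q$ runs from $1$ to $\infty$. Put $v=\rho^{q/2}/\|\rho^{q/2}\|_2\in\mathcal A$. For $\theta>0$, Theorem A with $\tau=z(1-z)/z'$ gives
$$\begin{aligned}
\frac d{d\theta}\log\|\rho\|_q&\le-z'S(v)-z(1-z)Q(v)+\tfrac n2z\\
&\le-z'\Big(\mu+n+\tfrac n2\log\big(4\pi(e^T-1)z(1-z)\big)\Big)+\tfrac n2(\theta z)' .
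\end{aligned}$$
Integrate, using $\|\rho_0\|_1=1$ and $\int_0^1\log(z(1-z))\,dz=-2$. Since $\rho$ is continuous, we obtain
$$\rho(\cdot,T)\le e^{-\mu}\big(4\pi(1-e^{-T})\big)^{-n/2}.$$
As $\varepsilon\to0$, the value $\rho(Y,T)$ tends to $\int k_T(X,Y)u^2(X)\,dV(X)$, by symmetry. Letting $u^2$ concentrate at a point gives the same bound for $k_T$. By (10), this is (i).

### 5.2. Gaussian barriers

Fix $Z\in M$, and put $r=d(Z,\cdot)$ and $\Lambda=n+\sqrt{f(Z)}$. Along a minimizing geodesic from $Z$, use the index form with $\phi(\xi)=\min\{\xi/\ell,1\}$, where $\ell=\min\{r,1\}$. Integrating $\phi^2f''$ by parts gives
$$Lr\le\int_0^r\big((n-1)\phi'^2-\tfrac12\phi^2-2\phi\phi'f'\big)\,d\xi\le\frac{n-1}\ell-\frac r2+\sqrt{f(Z)}+\frac{2\ell}3 .$$
Hence, on all of $M$ in Calabi's barrier sense,
$$Lr^2\le2n+2\Lambda r-r^2 .$$

Let $\lambda(\theta)>0$ and $c(\theta)$ be functions of time, and put $B_\pm=\exp\big(\pm(\frac{r^2}{4\lambda}+c)\big)$. If $\omega:=\lambda-\lambda'\mp1$ is positive, then
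$$\pm\frac{(\partial_\theta-L)B_\pm}{B_\pm}\ \ge\ c'-\frac n{2\lambda}+\frac{\omega r^2}{4\lambda^2}-\frac{\Lambda r}{2\lambda}\ \ge\ c'-\frac n{2\lambda}-\frac{\Lambda^2}{4\omega}.\tag{11}$$

We use the following comparison principle. A continuous barrier subsolution $U$ of $\partial_\theta-L$ on $M\times[0,T]$ that is bounded above and initially nonpositive stays nonpositive. Indeed, $f$ is proper and $(\partial_\theta-L)(f+n\theta)=f+\frac n2>0$. So for every $\kappa>0$, the function $U-\kappa(f+n\theta)$ attains its maximum at $\theta=0$.

**Lower barrier.** For $0<\alpha\le1$ and $0<\theta\le T$, take
$$\beta=\frac1{1+\alpha\sqrt{\theta/T}},\qquad\lambda=(e^\theta-1)\beta,\qquad c=\frac n2\log\big(4\pi(1-e^{-\theta})\big)+\Big(n+\frac{\Lambda^2T}\alpha\Big)\sqrt{\frac\theta T}.$$
Then
$$\omega=1-\beta-(e^\theta-1)\beta'\ge\frac\alpha2\sqrt{\frac\theta T},\qquad\frac1\lambda\le\frac1{e^\theta-1}+\frac1{\sqrt{\theta T}} .$$
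By (11), $B_-$ is a subsolution. For $0<\theta_0<T$, comparison gives
$$B_-(X,T)\le\int k_{T-\theta_0}(X,Y)\,B_-(Y,\theta_0)\,dV(Y).$$
As $\theta_0\to0$, we have $B_-(\cdot,\theta_0)=(1+o(1))(4\pi\lambda)^{-n/2}e^{-r^2/4\lambda}$ with $\lambda\to0$. This is an approximate identity near $Z$, and it tends to $0$ uniformly outside each neighborhood of $Z$. Since $\int k_\theta(X,\cdot)\le1$, the right side tends to $k_T(X,Z)$. Therefore
$$k_T(X,Z)\ge\big(4\pi(1-e^{-T})\big)^{-n/2}\exp\Big(-\frac{(1+\alpha)d^2(X,Z)}{4(e^T-1)}-n-\frac{\Lambda^2T}\alpha\Big).\tag{12}$$

**Upper barrier.** For any $\alpha>0$ and $0\le\theta\le T$, take
$$\lambda=(1+\alpha)(1-e^{\theta-T})+\alpha e^\theta(1-e^{-T}),\qquad c(0)=0,\qquad c'=\frac n{2\lambda}+\frac{\Lambda^2}{4\alpha}.$$
Then $\omega=\alpha$ and $\int_0^T\lambda^{-1}d\theta\le1/\alpha$. By (11), $B_+$ is a supersolution. Compare it with $P_\theta(\chi_jB_+(\cdot,0))$ and let $j\to\infty$. This gives
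$$\int k_T(X,Y)\exp\Big(\frac{d^2(Z,Y)}{4(1+2\alpha)(1-e^{-T})}\Big)dV(Y)\le\exp\Big[\frac1{4\alpha}\Big(\frac{d^2(X,Z)}{e^T-1}+2n+\Lambda^2T\Big)\Big].\tag{13}$$

### 5.3. Proof of (ii) and (iii)

Here $C$ denotes constants depending only on $n,\delta,D$. Let $o=y$ in case (ii) and $o=x$ in case (iii). Take $Z=\psi^so$ and $X=\psi^tx$.

By (10), $T\le e^T-1\le D^2/\delta$. The flow fixes $p$, and $f(p)\le n/2$ because $Lf(p)\ge0$. Since $d(p,\psi^to)\le D/\sqrt\delta$, we have $f(\psi^to)\le C$. The function $f$ is nondecreasing along the flow line from $Z$ to $\Phi_TZ=\psi^to$, and the speed of this line is at most $\sqrt f$. Hence
$$\Lambda\le C,\qquad d(Z,\psi^to)\le CT\le C\sqrt{e^T-1}.\tag{14}$$

For (iii), note that $d^2(Z,\psi^sy)/(1-e^{-T})=d_s^2(x,y)/(t-s)$. The claim follows from (10), (13) and (14) with $\alpha=\epsilon/2$.

For (ii), the triangle inequality and (14) give
$$\frac{d^2(X,Z)}{e^T-1}\le\Big(\frac{d_t(x,y)}{\sqrt{t-s}}+C\Big)^2\le(1+\alpha)\frac{d_t^2(x,y)}{t-s}+\frac{C}{\alpha}.$$
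Insert this in (12) with $\alpha=\epsilon/8$, and use $(1+\epsilon/8)^2\le4/(4-\epsilon)$. By (10), this proves (ii). ∎

**Comparison with Theorem 1.5 of [LW].** Part (i) is the same. Comparing (i) and (ii) at $x=y=p$, $t=0$, $s=-1$ shows that $\mu\le C(n)$. Therefore $e^{-C/\epsilon}\ge c^{4/\epsilon}e^{\mu(4/\epsilon-1)}$ for some $c=c(n,\delta,D)>0$, which gives their lower bound. By Markov's inequality, (iii) gives
$$\int_{M\setminus B_s(x,r\sqrt{t-s})}H(x,t,y,s)\,dV_s(y)\le e^{C/\epsilon}\exp\Big(-\frac{r^2}{4(1+\epsilon)}\Big).$$
This implies their integral bound, which is stated for $r\ge1$ with $(r-1)^2$ in place of $r^2$.

## References

- [BCLS] D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, *Sobolev inequalities in disguise*, Indiana Univ. Math. J. 44 (1995).
- [BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985).
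- [BL] D. Bakry, M. Ledoux, *A logarithmic Sobolev form of the Li–Yau parabolic inequality*, Rev. Mat. Iberoam. 22 (2006).
- [C] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).
- [CN] J. Carrillo, L. Ni, *Sharp logarithmic Sobolev inequalities on gradient solitons and applications*, Comm. Anal. Geom. 17 (2009).
- [CY] J. Cheeger, S.-T. Yau, *A lower bound for the heat kernel*, Comm. Pure Appl. Math. 34 (1981).
- [CZ] H.-D. Cao, D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010).
- [D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
- [DT] J. Dolbeault, G. Toscani, *Stability results for logarithmic Sobolev and Gagliardo–Nirenberg inequalities*, arXiv:1412.0475.
- [G] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/IP, 2009, Chapters 4–8.
- [HP] S. Huang, Z. Peng, *Pseudolocality and strong uniqueness for complete Ricci flows*, arXiv:2610.18364.
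- [LLW] H. Li, Y. Li, B. Wang, *On the structure of Ricci shrinkers*, J. Funct. Anal. 280 (2021).
- [LW] Y. Li, B. Wang, *Heat kernel on Ricci shrinkers*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1901.05691. Numbering follows the arXiv version.
- [LW2] Y. Li, B. Wang, *Heat kernel on Ricci shrinkers (II)*, arXiv:2301.08430.
- [P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
- [WeW] G. Wei, W. Wylie, *Comparison geometry for the Bakry–Emery Ricci tensor*, J. Differential Geom. 83 (2009).
- [Wu] J.-Y. Wu, *Geometric inequalities and rigidity of gradient shrinking Ricci solitons*, arXiv:2009.12725.
- [WW] B. Wang, J. Wang, *Heat kernel on Ricci shrinker metric measure spaces*, arXiv:2609.18594.
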